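\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\id}{id}

\title[Rigid motions and Maxwell counts in matrix spaces]{Rigid motions and Maxwell counts for unitarily invariant norms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kitson and Levene that the infinitesimal rigid motions of an admissible matrix space have the form $x\mapsto ax+xb+c$, with $a$ and $b$ skew-hermitian. The proof rests on a single matrix identity and needs fewer hypotheses than the original. The Maxwell counts and the $(k,l)$-tightness of minimally rigid matrix frameworks are deduced in full. Brief proofs are also included of their results on product norms and on the trace norm for $2\times2$ matrices.
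\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{bar-joint framework} $(G,p)$ in a normed space $X$ assigns a point $p_v\in X$ to each vertex of a finite simple graph $G=(V,E)$, with adjacent vertices receiving different points. It is infinitesimally rigid if the only velocities which preserve its edge lengths to first order are those coming from motions of the whole space. Counting conditions for rigidity go back to Maxwell~\cite{maxwell}, and were extended to non-Euclidean norms in~\cite{kit-pow,kit-sch}. To make the counts explicit in a given space, one has to find its infinitesimal rigid motions. Kitson and Levene~\cite{kit-lev} did this for \emph{admissible} spaces of matrices with a unitarily invariant norm, and concluded that minimally rigid matrix frameworks have $(k,l)$-tight graphs. In this article we give a much shorter proof of these results.

In Section~\ref{sec:motions} we determine the infinitesimal rigid motions (Theorem~\ref{thm:skew}). The difficulty is that a path of isometries $x\mapsto u_txw_t$ can be differentiable when the unitaries $u_t$ and $w_t$ are not. The argument of \cite[Proposition~2.11 and Theorem~2.13]{kit-lev} normalises the unitaries so that they are continuous at $t=0$, and recovers $a$ and $b$ from entries of commutators. It then proves that $a$ and $b$ are skew-hermitian, using an auxiliary family of paths and one-sided derivatives of the norm. We keep the extraction of a convergent subsequence from that argument, and replace the remaining steps by the identity
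\begin{equation}\label{eq:identity}
u^*(uxw-x)+(uxw-x)w^*=(u-u^*)x+x(w-w^*),
\end{equation}
valid for unitary $u$ and $w$. Its right-hand side already has the required form, with skew-hermitian coefficients. One could instead work in the Lie group of isometries, as Dewar~\cite{dewar} does for general normed spaces, but no Lie theory is needed here. We note that maps $x\mapsto ax+xb$ appear earlier in Sourour's work on isometries of complex norm ideals~\cite{sourour}.

In Section~\ref{sec:counts} we deduce the Maxwell counts (Theorem~\ref{thm:maxwell}) and $(k,l)$-tightness (Theorem~\ref{thm:tight}), by the counting arguments of~\cite{kit-sch,kit-lev}. This completes the proof of the main results.

The last two sections treat the other principal results of~\cite{kit-lev}. Section~\ref{sec:product} condenses their proof of the characterisation of rigidity for product norms (Theorem~\ref{thm:product}), which uses the edge colourings of~\cite{kit-pow}. In Section~\ref{sec:trace} a single placement shows that $K_6-e$ and $K_7$ are rigid for the trace norm on symmetric and hermitian $2\times2$ matrices respectively (Theorem~\ref{thm:trace}). Dewar and Kitson~\cite{dew-kit} have since obtained more general results for such cylindrical spaces, and our placement may be viewed as an elementary instance of their method of realising a spanning tree as a colour class.

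No result of~\cite{kit-lev} is assumed. Our comparisons with that paper, and the numbering we quote, refer to the 2017 preprint.

\subsection{Preliminaries}

Normed spaces are real and finite dimensional, and $\dim$ means real dimension. Let $n\ge2$ and $\bF\in\{\bR,\bC\}$. We write $\M_n(\bF)$ for the $n\times n$ matrices over $\bF$, and $\H_n(\bF)$ and $\Skew_n(\bF)$ for the hermitian and the skew-hermitian ones. We put
\[\Skew_n^0(\bF)=\{b\in\Skew_n(\bF)\colon b_{11}=0\}.\]
When $\bF=\bR$, ``unitary'' means orthogonal. A norm on $\M_n(\bF)$ is \emph{unitarily invariant} if $\|uxw\|=\|x\|$ for all $x$ and all unitaries $u,w$.

We will use the Mazur--Ulam theorem~\cite{maz-ula}, which says that a surjective distance-preserving map between real normed spaces is affine. For a map from a finite dimensional space to itself, surjectivity is automatic. Indeed, after a translation the map sends each closed ball about $0$ into itself, and a distance-preserving self-map of a compact metric space is onto.

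\section{Rigid motions of matrix spaces}\label{sec:motions}

In this section we find all infinitesimal rigid motions of an admissible matrix space, and count them for $\M_n(\bF)$ and $\H_n(\bF)$.

\subsection{Admissible spaces}

Let $X$ be a real-linear subspace of $\M_n(\bF)$, with the restriction of a unitarily invariant norm. In~\cite{kit-lev}, $X$ is called \emph{admissible} if there is a finite set $\Gamma$ of real-linear maps on $\M_n(\bF)$, each fixing $I$ and one of them the identity, such that the following hold.
\begin{enumerate}
\item[(A1)] Each real-linear isometry of $X$ can be written as $x\mapsto u\gamma(x)w$, with $\gamma\in\Gamma$ and $u,w$ unitary.
\item[(A2)] $I\in X$, and if $\gamma\in\Gamma$ and $y\in\M_n(\bF)$ satisfy $xy=y\gamma(x)$ for all $x\in X$, then $y\in\bF I$.
\item[(A3)] $X$ is closed under adjoints and, for each $i$, contains $e_{ii}$ and $e_{1i}+\lambda_ie_{i1}$ for some $\lambda_i\in\bF$. Here the $e_{ij}$ are the matrix units.
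\end{enumerate}
For examples, including the Schatten $p$-norms with $p\neq2$, see \cite[Section~2.1]{kit-lev}. We will use (A2) only for $\gamma=\id$ and only to prove uniqueness. We will not use (A3).

\subsection{Infinitesimal rigid motions}

A \emph{rigid motion} of a normed space $X$ is a family of continuous paths $\alpha_x\colon[-1,1]\to X$, $x\in X$, each differentiable at $0$, with $\alpha_x(0)=x$ and $\|\alpha_x(t)-\alpha_y(t)\|=\|x-y\|$ for all $x,y,t$. The map $\eta(x)=\alpha_x'(0)$ is the \emph{infinitesimal rigid motion} which it induces, and $\T(X)$ is the set of all such maps. By the Mazur--Ulam theorem,
\begin{equation}\label{eq:affine}
\alpha_x(t)=A_t(x)+\alpha_0(t),
\end{equation}
where each $A_t$ is a real-linear isometry of $X$ and $A_0=\id$.

\begin{lemma}\label{lem:key}
Let $X\subseteq\M_n(\bF)$ be a real-linear subspace, let $u_j,w_j$ be unitaries tending to $I$, and let $t_j$ be non-zero real numbers. Suppose that
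\[D_j(x)=\frac{u_jxw_j-x}{t_j}\]
has a limit $B(x)$ for each $x\in X$. Then there exist $a,b\in\Skew_n(\bF)$ with $B(x)=ax+xb$ for all $x\in X$.
\end{lemma}

\begin{proof}
The maps $x\mapsto ax+xb$ with $a,b\in\Skew_n(\bF)$ form a subspace $\mathcal L$ of the finite dimensional space of real-linear maps $X\to\M_n(\bF)$. Thus $\mathcal L$ is closed under pointwise limits. By~\eqref{eq:identity},
\[u_j^*D_j(x)+D_j(x)w_j^*=\frac{u_j-u_j^*}{t_j}\,x+x\,\frac{w_j-w_j^*}{t_j}.\]
The right-hand side defines an element of $\mathcal L$, and the left-hand side tends to $2B(x)$. Hence $B\in\mathcal L$.
\end{proof}

The next theorem contains \cite[Theorem~2.13]{kit-lev}, together with its converse.

\begin{theorem}\label{thm:skew}
Let $X$ be a real-linear subspace of $\M_n(\bF)$, with a unitarily invariant norm, which satisfies \textup{(A1)} for some finite set $\Gamma$. A map $\eta\colon X\to X$ belongs to $\T(X)$ if and only if
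\[\eta(x)=ax+xb+c,\qquad x\in X,\]
for some $a\in\Skew_n(\bF)$, $b\in\Skew_n^0(\bF)$ and $c\in X$. If $X$ is admissible, then $a$, $b$ and $c$ are unique.
\end{theorem}

\begin{proof}
Let $\eta$ be induced by $\alpha$, put $c=\eta(0)$, and take $A_t$ as in~\eqref{eq:affine}. By (A1), we have $A_{1/j}(x)=r_j\gamma_j(x)s_j$ with $r_j,s_j$ unitary and $\gamma_j\in\Gamma$. Pass to a subsequence along which $\gamma_j=\gamma$ is constant, $r_j\to r$ and $s_j\to s$. In the limit we get $x=r\gamma(x)s$ for all $x\in X$, and therefore
\[A_{1/j}(x)=(r_jr^*)\,x\,(s^*s_j),\qquad r_jr^*\to I,\quad s^*s_j\to I.\]
Since $j(A_{1/j}(x)-x)\to\eta(x)-c$, Lemma~\ref{lem:key} gives $\eta(x)=ax+xb+c$ with $a,b\in\Skew_n(\bF)$. Moving the skew-hermitian scalar $b_{11}I$ from $b$ to $a$ makes $b_{11}=0$.

Conversely, let $\eta\colon X\to X$ have this form. Then $L(x)=ax+xb$ maps $X$ into $X$, and hence so does $e^{tL}(x)=e^{ta}xe^{tb}$. As $e^{ta}$ and $e^{tb}$ are unitary, the paths $\alpha_x(t)=e^{ta}xe^{tb}+tc$ form a rigid motion, which induces $\eta$.

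For uniqueness, suppose that $ax+xb+c=0$ on $X$. Taking $x=0$ and $x=I$ gives $c=0$ and $a=-b$. So $b$ commutes with $X$, and is scalar by (A2). Since $b_{11}=0$, we have $a=b=0$.
\end{proof}

\subsection{The values of $k$ and $l$}

\begin{corollary}\label{cor:dim}
If $X\in\{\M_n(\bF),\H_n(\bF)\}$ is admissible, then $\T(X)$ is a linear space, and $k=\dim X$ and $l=\dim\T(X)$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
X&\H_n(\bR)&\M_n(\bR)&\H_n(\bC)&\M_n(\bC)\\ \hline
k&\tfrac12n(n+1)&n^2&n^2&2n^2\\
l&n^2&2n^2-n&2n^2-1&4n^2-1
\end{array}
\]
In particular, $l\le2k-1$.
\end{corollary}

\begin{proof}
For $X=\M_n(\bF)$, every triple $(a,b,c)$ occurs in Theorem~\ref{thm:skew}. For $X=\H_n(\bF)$, the triples which occur are exactly those with $a=-b$. Indeed, $a+b=\eta(I)-c$ is both hermitian and skew-hermitian, and conversely $xb-bx$ is hermitian whenever $x$ is. Finally, the dimensions of $\Skew_n(\bF)$ and $\Skew_n^0(\bF)$ are both $\frac12n(n-1)$ if $\bF=\bR$, and are $n^2$ and $n^2-1$ if $\bF=\bC$.
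\end{proof}

\section{Counting conditions for matrix frameworks}\label{sec:counts}

We now convert Corollary~\ref{cor:dim} into conditions on the graph of a rigid framework.

\subsection{Flexes and full frameworks}

A framework $(G,p)$ in a normed space $X$ is \emph{well-positioned} if the norm is differentiable at $p_v-p_w$ for each $vw\in E$. (This is equivalent to uniqueness of the support functional there, by \cite[Theorem~25.1]{rock}.) Write $\varphi_{v,w}$ for the derivative, and define linear functionals on $X^V$ by
\[R_{vw}(z)=\varphi_{v,w}(z_v-z_w),\qquad vw\in E.\]
Their common kernel is the space $\F(G,p)$ of \emph{infinitesimal flexes}. The \emph{trivial} flexes are the elements of
\[\T(G,p)=\{\eta\circ p\colon\eta\in\T(X)\}.\]
Differentiating the constant function $\|\alpha_{p_v}(t)-\alpha_{p_w}(t)\|$ at $t=0$ shows that $\T(G,p)\subseteq\F(G,p)$. The framework is \emph{infinitesimally rigid} if equality holds, and \emph{minimally} so if deleting any edge destroys this property.

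The framework is \emph{full} if $\eta\mapsto\eta\circ p$ is injective on $\T(X)$. It is \emph{completely full} if, in addition, every subframework with at least $2\dim X$ vertices is full. A graph is \emph{$(k,l)$-tight} if $|E|=k|V|-l$ and each subgraph on $m\ge2$ vertices has at most $km-l$ edges.

\subsection{The Maxwell counts}

In the following two theorems, which are \cite[Theorems~3.14 and~3.15]{kit-lev}, the space $X\in\{\M_n(\bF),\H_n(\bF)\}$ is admissible and $k,l$ are as in Corollary~\ref{cor:dim}.

\begin{theorem}\label{thm:maxwell}
Let $(G,p)$ be a full, well-positioned and infinitesimally rigid framework in $X$.
\begin{enumerate}[(i)]
\item We have $|E|\ge k|V|-l$.
\item If $(G,p)$ is minimally infinitesimally rigid, then $|E|=k|V|-l$, and $|E(H)|\le k|V(H)|-l$ for each full subframework $(H,p_H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The common kernel of the functionals $R_e$ is $\T(G,p)$, which has dimension $l$ by fullness. So they span a space of dimension $k|V|-l$, and (i) follows. In the minimal case they are linearly independent, since deleting an edge whose functional depends on the others would not change the kernel. Hence $|E|=k|V|-l$. Moreover, the $R_e$ with $e\in E(H)$ are then independent functionals on $X^{V(H)}$ which vanish on the $l$-dimensional space $\T(H,p_H)$. This gives the last inequality.
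\end{proof}

\begin{theorem}\label{thm:tight}
If $(G,p)$ is a completely full, well-positioned and minimally infinitesimally rigid framework in $X$, then $G$ is $(k,l)$-tight.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:maxwell} gives $|E|=k|V|-l$, and the required bound for subgraphs on $m\ge2k$ vertices. For $2\le m\le2k-1$ the bound holds even for $K_m$, because $l\le2k-1$ and
\[km-(2k-1)-\binom m2=\tfrac12(m-2)(2k-1-m)\ge0.\qedhere\]
\end{proof}

\section{Rigidity for product norms}\label{sec:product}

Let $X=X_1\times\dots\times X_N$ be a product of normed spaces, with coordinate projections $P_j$ and norm $\|x\|=\max_j\|P_jx\|$. We regard each $X_j$ as a subspace of $X$. In this section we reduce rigidity in $X$ to rigidity in the factors.

\subsection{Rigid motions of a product}

\begin{lemma}\label{lem:product}
$\T(X)=\T(X_1)\times\dots\times\T(X_N)$, acting componentwise.
\end{lemma}

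\begin{proof}
Let $A$ be a linear isometry of $X$ with $\delta=\|A-\id\|<1$ in the operator norm. We claim that $P_jy=0$ implies $P_jAy=0$. We may assume that $\|y\|\le1-\delta$. Suppose that $z=P_jAy\ne0$, and choose $x$ with $Ax=z/\|z\|$. Then $\|x\|=1$, and $\|P_ix\|=\|P_i(x-Ax)\|\le\delta$ for $i\ne j$. So $\|x+y\|\le1$, whereas $\|P_jA(x+y)\|=1+\|z\|$. This contradiction proves the claim, and shows that $A$ preserves each $X_i$.

Given a rigid motion of $X$, this applies to the isometries $A_t$ in~\eqref{eq:affine} for all $t$ in some interval $[-\epsilon,\epsilon]$. Holding the motion still outside this interval does not change $\eta$, and yields a product of rigid motions of the $X_j$. Conversely, any such product is a rigid motion of $X$.
\end{proof}

\subsection{Monochrome subframeworks}

An edge $vw$ of a framework $(G,p)$ in $X$ has \emph{colour} $j$ if $\|P_j(p_v-p_w)\|=\|p_v-p_w\|$. Let $G_j$ be the graph on $V$ formed by the edges of colour $j$. The following is \cite[Theorem~4.11]{kit-lev}.

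\begin{theorem}\label{thm:product}
A well-positioned framework $(G,p)$ in $X$ is (minimally) infinitesimally rigid if and only if each $(G_j,P_jp)$ is (minimally) infinitesimally rigid in $X_j$.
\end{theorem}

\begin{proof}
Let $vw$ have colour $j$ and put $x=p_v-p_w$. If $vw$ had a second colour, then $\|x+tP_jx\|=\max\{1,1+t\}\|x\|$ for small $t$, which is not differentiable at $0$. So the colour is unique, and $\|y\|=\|P_jy\|$ for all $y$ near $x$. Thus $(G_j,P_jp)$ is well-positioned, and $R_{vw}(z)$ is the value at $P_jz$ of its functional for the edge $vw$. Together with Lemma~\ref{lem:product}, this gives
\[\F(G,p)=\prod_j\F(G_j,P_jp),\qquad\T(G,p)=\prod_j\T(G_j,P_jp).\]
These products are equal if and only if their factors are. Deleting an edge of colour $j$ affects only $G_j$, so the minimal case follows too.
\end{proof}

\section{Application to the trace norm on $\H_2(\bF)$}\label{sec:trace}

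We finish by finding the smallest rigid graphs in $\H_2(\bF)$ with the trace norm. Put $d=2$ if $\bF=\bR$ and $d=3$ if $\bF=\bC$. For $y\in\bR^d$ and $h\in\bR$, the matrix
\[\frac12\begin{pmatrix}h+y_1&y_2-iy_3\\y_2+iy_3&h-y_1\end{pmatrix}\qquad(\text{with $y_3=0$ if $d=2$})\]
has eigenvalues $\frac12(h\pm\|y\|_2)$, and so has trace norm $\max\{\|y\|_2,|h|\}$. As in~\cite{kit-lev}, we may therefore identify our space with the product $X=\bR^d\times\bR$ of Euclidean spaces. We write $p_v=(q_v,h_v)$.

Recall that $\T(\bR^d)$ consists of the maps $y\mapsto Sy+c$ with $S$ skew-symmetric, and $\T(\bR)$ of the constants. By Lemma~\ref{lem:product}, $(\dim X,\dim\T(X))$ is $(3,4)$ if $d=2$ and $(4,7)$ if $d=3$. The proof of Theorem~\ref{thm:maxwell} uses only these two dimensions, so it applies to $X$.

\begin{theorem}\label{thm:trace}
Let $G_\bR=K_6-e$ and $G_\bC=K_7$.
\begin{enumerate}[(i)]
\item Let $(G,p)$ be well-positioned and infinitesimally rigid in $X$, with $|V|\ge2$. If $\bF=\bC$, assume also that it is full. Then $|V|\ge d+4$. If $|V|=d+4$ and $(G,p)$ is minimally infinitesimally rigid, then $G=G_\bF$.
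\item For each $m\ge d+4$, the graph $K_m$ has a full, well-positioned and infinitesimally rigid placement in $X$. The graph $G_\bF$ has such a placement which is minimally infinitesimally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The framework is also full when $d=2$. Otherwise $q$ would be constant, so $G_1$ would have no edges and $(G_1,q)$ would be flexible, contrary to Theorem~\ref{thm:product}. With $m=|V|$, Theorem~\ref{thm:maxwell} now gives $\binom m2\ge3m-4$ if $d=2$, and $\binom m2\ge4m-7$ if $d=3$. So $m\ge d+4$, unless $d=3$ and $m=2$. That case is not full, since we may rotate $\bR^3$ about a line containing both points $q_v$. A minimally rigid framework on $d+4$ vertices has $14=\binom62-1$ or $21=\binom72$ edges respectively, so its graph is $G_\bF$.

(ii) Take vertices $v_1,\dots,v_{m-3}$ with $h=2$, and $w_1,w_2,w_3$ with $h=0$. On a line in $\bR^d$, put $w_1,v_1,w_2,v_2,w_3$ at $0,1,2,3,4$ respectively, and all the remaining $v_i$ at $5$. Define $q$ by moving each point less than $\frac12$, so that any $d+1$ of the points are affinely independent. Every edge of $K_m$ then has exactly one colour, so the framework is well-positioned. The edges of colour $2$ are those which join the two heights and had horizontal length $1$ before the perturbation. They form a spanning tree, so $(G_2,h)$ is infinitesimally rigid in $\bR$.

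In $G_1$ the vertices $v_i$ form a complete graph. Also, $w_1$ is adjacent to $v_2,\dots,v_{m-3}$; $w_2$ is adjacent to $w_1,v_3,\dots,v_{m-3}$; and $w_3$ is adjacent to $w_1,w_2,v_1$. Thus, in the order $v_1,\dots,v_{m-3},w_1,w_2,w_3$, each vertex after the first $d+1$ has at least $d$ earlier neighbours.

On the simplex $v_1,\dots,v_{d+1}$, a flex of $(G_1,q)$ agrees with an affine map $y\mapsto Sy+c$. Here $\langle Sy,y\rangle=0$ for each edge vector $y$ of the simplex, so $S$ is skew-symmetric by polarisation. After subtracting this trivial flex, each later velocity is in turn orthogonal to $d$ independent vectors, and so is zero. By Theorem~\ref{thm:product}, $(K_m,p)$ is infinitesimally rigid. It is full because the points $q_v$ affinely span $\bR^d$. When $m=d+4$, delete edges until the framework is minimally infinitesimally rigid. By (i), the resulting graph is $G_\bF$.
\end{proof}

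\end{document}
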